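# A short proof that the simple Suzuki and Ree groups have no non-trivial finite-dimensional Nichols algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carnovale and Costantini proved that every finite-dimensional complex pointed Hopf algebra over a simple Suzuki or Ree group is a group algebra. We give a short proof. It uses no classification of Nichols algebras, no Weyl groupoids, no tables of conjugacy classes and no computer calculations.

## 1. Introduction

Vector spaces are complex. Groups are finite, except for the algebraic groups in §4.

**Theorem** (Carnovale–Costantini [CC]). *Let $G$ be one of the simple groups ${}^2B_2(2^{2h+1})$, ${}^2F_4(2^{2h+1})$, ${}^2G_2(3^{2h+1})$, with $h\ge1$. Then $\dim\mathfrak B(V)=\infty$ for every non-zero Yetter–Drinfeld module $V$ over $G$. Hence the only finite-dimensional pointed Hopf algebra with group of grouplikes $G$ is $\mathbb CG$.*

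**Previous work.** The only proof I know is the one in [CC], which is also the reference given in the 2026 account [AC]. It proceeds class by class and uses:

- the rack criteria of types C, D and F, which rest on Weyl groupoid theory and classification theorems;
- Heckenberger's classification results for Nichols algebras of diagonal type;
- results of Andruskiewitsch, Carnovale and García on other groups of Lie type;
- Shinoda's tables of conjugacy classes and commutator relations for ${}^2F_4(q)$;
- computer calculations for ${}^2F_4(2)$ and the Tits group.

The later methods of [AHV], [AC] and [AAHLRV] also depend on classification theorems for Nichols algebras. The paper [CC] additionally determines which classes are of type C, D or F. That separate result is neither used nor reproved here.

**What is new.** We replace all the inputs listed above by three general statements, proved directly in §3.

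1. If $\mathfrak B(V)$ is finite-dimensional over a perfect centreless group, then each $g$ acts on $V_g$ as $-1$. This excludes all elements of odd order.
2. Suitable products of elements in the support of a finite-dimensional Nichols algebra again lie in such a support.
3. A coprime fixed-point-free action of an elementary abelian group of odd order forces infinite dimension.

One argument then treats all elements of ${}^2B_2(q)$ and ${}^2F_4(q)$ at once, and ${}^2G_2(q)$ needs three short cases. The argument in characteristic 2 also covers the Chevalley and Steinberg groups over $\mathbb F_q$ for even $q\ge4$ (§6).

## 2. Standard facts

A Yetter–Drinfeld module over a group $H$ is an $H$-module $V=\bigoplus_{g\in H}V_g$ with $h\cdot V_g=V_{hgh^{-1}}$. Vectors in $V_g$ have *degree* $g$, and $\operatorname{supp}V=\{g:V_g\neq0\}$. The braiding is $c(x\otimes y)=g\cdot y\otimes x$ for $x\in V_g$.

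Tensor products of algebras carry the product
$$(a\otimes b)(a'\otimes b')=a\,(\deg b\cdot a')\otimes bb'.$$
Give $T(V)$ the multiplicative coproduct $\Delta$ for which $V$ is primitive. The Nichols algebra $\mathfrak B(V)=\bigoplus_n\mathfrak B^n(V)$ is the quotient of $T(V)$ by the largest coideal contained in $T^{\ge2}(V)$. We use three basic facts.

**(N1)** [HS, Chapter 1] The component $S\colon\mathfrak B^n(V)\to V^{\otimes n}$ of the iterated coproduct is injective. It sends $v_1\cdots v_n$ to the quantum symmetrisation of $v_1\otimes\cdots\otimes v_n$, which depends only on $c$.

Thus the Nichols algebra of a braided subspace of $V$ embeds in $\mathfrak B(V)$. Also, if $0\ne x\in V_g$ and $g\cdot x=x$, then $S(x^n)=n!\,x^{\otimes n}$, so $\dim\mathfrak B(V)=\infty$.

**(N2)** (Poincaré duality, [AG, §3.2]) If $\mathfrak B(V)$ is finite-dimensional with top component $\mathfrak B^r(V)$, then $\dim\mathfrak B^i(V)=\dim\mathfrak B^{r-i}(V)$ for all $i$.

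**(N3)** [AS] If a finite-dimensional pointed Hopf algebra with group of grouplikes $G$ is not $\mathbb CG$, then its infinitesimal braiding is a non-zero Yetter–Drinfeld module over $G$ with finite-dimensional Nichols algebra.

Call $g\in H$ **admissible in $H$** if $g\in\operatorname{supp}V$ for some Yetter–Drinfeld module $V$ over $H$ with $\dim\mathfrak B(V)<\infty$. This property is invariant under conjugation. By (N1), the identity is never admissible.

If $K\le H$, then $V_K=\bigoplus_{g\in K}V_g$ is a Yetter–Drinfeld module over $K$, and $\mathfrak B(V_K)\subseteq\mathfrak B(V)$. So an admissible element is admissible in every subgroup containing it. To apply a lemma "in $K$" means to apply it to $V_K$.

By (N3), the Theorem amounts to saying that no element of $G$ is admissible.

## 3. Three general results

**Lemma 1.** *Let $V$ be a Yetter–Drinfeld module over $H$ with $\dim\mathfrak B(V)<\infty$. Let $N$ be a normal subgroup with $N\le[H,H]$ and $N\cap Z(H)=1$. Then every $g\in N$ acts on $V_g$ as $-1$. In particular, elements of $N$ that are admissible in $H$ have even order.*

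This is in essence Radford's formula for the fourth power of the antipode [R], but we prove it directly. For real conjugacy classes the conclusion is due to Andruskiewitsch and Zhang [AZ, Lemma 2.2].

*Proof.* Replace $V$ by its submodule $V_N$, which we may assume is non-zero. By (N2), the top component $\mathfrak B^r(V)$ is a line $\mathbb C\Lambda$. Its degree lies in $N\cap Z(H)=1$. The group $H$ acts on it by a character, so $N$ fixes $\Lambda$.

Choose a basis $(x_i)$ of $V$ with $x_i\in V_{g_i}$ and $g_i\cdot x_i=\lambda_ix_i$. Write the $(1,r-1)$ and $(r-1,1)$ components of $\Delta(\Lambda)$ as $\sum x_i\otimes a_i$ and $\sum b_i\otimes x_i$.

We have $x_j\Lambda=\Lambda x_j=0$. The $(1,r)$ and $(r,1)$ components of the coproducts of these two products give
$$x_j\otimes\Lambda+\sum_i g_j\cdot x_i\otimes x_ja_i=0,\qquad x_j\otimes\Lambda+\sum_i x_i\otimes a_ix_j=0,$$
$$\Lambda\otimes x_j+\sum_i x_jb_i\otimes x_i=0,\qquad \Lambda\otimes x_j+\sum_i b_i(g_i\cdot x_j)\otimes x_i=0.$$
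Apply $g_j^{-1}\otimes\mathrm{id}$ to the first equation, and compare coefficients in all four:
$$\lambda_jx_ja_i=a_ix_j=x_jb_i=-\delta_{ij}\Lambda,\qquad \lambda_ib_ix_i=-\Lambda.$$

So the $a_i$ are linearly independent, and by (N2) they form a basis of $\mathfrak B^{r-1}(V)$. Expanding $b_i$ in this basis and multiplying on the left by the $x_j$ gives $b_i=\lambda_ia_i$. Hence
$$-\Lambda=\lambda_ib_ix_i=\lambda_i^2a_ix_i=-\lambda_i^2\Lambda.$$
Since $\lambda_i\neq1$ by (N1), we get $\lambda_i=-1$. ∎

**Lemma 2.** *Let $V$ be a Yetter–Drinfeld module over $H$ with $\dim\mathfrak B(V)<\infty$. Let $0\ne x_i\in V_{g_i}$ for $1\le i\le n$, where $g_1,\dots,g_n$ are pairwise non-conjugate in $H$. Assume one of the following:*

- **(a)** *$g_ig_{i+1}\ne g_{i+1}g_i$ for all $i<n$;*
- **(b)** *there are scalars $p_{ij}$ with $g_i\cdot x_j=p_{ij}x_j$ for all $i,j$, and $p_{i,i+1}p_{i+1,i}\ne1$ for all $i<n$.*

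*Then $g_1\cdots g_n$ is admissible in $H$.*

Step 1 below is close in spirit to [HV, Proposition 5.5]. Step 2 is an elementary form of a familiar subquotient construction, see [AHS].

*Proof.* For $x\in V_g$ and $b\in\mathfrak B(V)$ put $[x,b]=xb-(g\cdot b)x$. Let $m=n-1$.

*Step 1: the element $[x_1,[x_2,\dots,[x_{n-1},x_n]\dots]]$ is non-zero.*

This is clear for $n=1$. By induction, $w=[x_2,\dots,[x_{n-1},x_n]\dots]$ is non-zero, so $Sw\neq0$. Put $x=x_1$ and $g=g_1$.

For $0\le j\le m$, define injective linear maps $L_j,R_j\colon V^{\otimes m}\to V^{\otimes n}$ by
$$L_j(y\otimes y')=g\cdot y\otimes x\otimes y',\qquad R_j(y\otimes y')=g\cdot y\otimes(ghg^{-1})\cdot x\otimes g\cdot y',$$
where $y\in V^{\otimes j}$, and $y'\in V^{\otimes(m-j)}$ has degree $h$. Multiplicativity of the iterated coproduct gives
$$S(xw)=\sum_jL_j(Sw),\qquad S\big((g\cdot w)x\big)=\sum_jR_j(Sw).$$

Both $L_j(v)$ and $R_j(v)$ arise from $x\otimes v$ by repeatedly braiding adjacent factors. Inductively, $Sw$ is therefore a linear combination of tensors obtained from $x_2\otimes\cdots\otimes x_n$ in this way. A braiding replaces adjacent degrees $(a,b)$ by $(aba^{-1},a)$. So whenever $Sw$ has a non-zero component in $V_{d_1}\otimes\cdots\otimes V_{d_m}$, we have
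$$\langle d_1,\dots,d_m\rangle=\langle g_2,\dots,g_n\rangle,\quad\text{and no $d_i$ is conjugate to $g$.}\tag{1}$$

Suppose $[x,w]=0$. In $L_j(Sw)$ and $R_j(Sw)$, only the factor in position $j+1$ has degree conjugate to $g$. Terms with different $j$ thus cannot cancel, and
$$L_j(Sw)=R_j(Sw)\quad\text{for every }j.\tag{2}$$

In case (a), fix $(d_1,\dots,d_m)$ as in (1) and put $h=d_{j+1}\cdots d_m$. The map $R_j$ sends distinct degree sequences to distinct degree sequences. Hence $R_j(Sw)$ has a non-zero component whose factor in position $j+1$ has degree $ghgh^{-1}g^{-1}$. In $L_j(Sw)$ that factor always has degree $g$, so (2) shows that $h$ commutes with $g$. This holds for all $j$, so $g$ commutes with every $d_i$. By (1) it commutes with $g_2$, a contradiction.

In case (b), $Sw$ is a linear combination of the permutations of the word $x_2\otimes\cdots\otimes x_n$, and these are linearly independent. Fix one that occurs. On this word, $R_j$ equals $L_j$ times $\prod p_{1i}p_{i1}$, where the product runs over its last $m-j$ letters $x_i$. By (2), all these products equal $1$. Taking the quotient of two consecutive ones gives $p_{12}p_{21}=1$, a contradiction.

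*Step 2: passing to a new Nichols algebra.*

Write $V=V'\oplus V''$, where $V''$ is the part supported on the class of $g_n$ and $V'$ is the rest. Let $W\subseteq\mathfrak B(V)$ be the span of all $[v_1,[\dots,[v_m,v]\dots]]$ with homogeneous $v_i\in V'$ and $v\in V''$. It is a Yetter–Drinfeld module over $H$, and $g_1\cdots g_n\in\operatorname{supp}W$ by Step 1. It remains to show that $\dim\mathfrak B(W)<\infty$.

Suppose $b\in\mathfrak B(V)$ satisfies
$$\Delta(b)\in b\otimes1+\mathfrak B(V')\otimes\mathfrak B(V).\tag{3}$$
Then so does $[v,b]$ for $v\in V'_g$, because the terms $g\cdot b\otimes v$ in $\Delta(vb)$ and $\Delta((g\cdot b)v)$ cancel. Since (3) holds on $V''$, it holds on $W$.

Grade $\mathfrak B(V)$ by giving $V'$ weight $1$ and $V''$ weight $-m$. Then $W$ has weight $0$. For $b\in W$, (3) gives
$$\Delta(b)=b\otimes1+1\otimes b+(\text{terms whose left factor has positive weight}).$$
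Let $A$ be the subalgebra generated by $W$. Discarding the terms whose left factor has positive weight turns $\Delta|_A$ into an algebra map $A\to A\otimes A$ for which $W$ is primitive. The kernel of $T(W)\to A$ is therefore a coideal contained in $T^{\ge2}(W)$. So $\mathfrak B(W)$ is a quotient of the finite-dimensional algebra $A$. ∎

**Proposition 3.** *Let $\ell$ be an odd prime. Let an elementary abelian $\ell$-group $E$ act on a group $Q$ of order prime to $\ell$, with $C_Q(E)=1$. Then no element of $Q$ is admissible in $Q\rtimes E$.*

This generalises the cycle argument of Freyre, Graña and Vendramin [FGV], which [CC] applies to involutions in Suzuki groups.

*Proof.* We use induction on $|E|$. If $E=1$, then $Q=1$ and the claim holds. Otherwise, for each $1\ne z\in E$ choose $E_z$ with $E=\langle z\rangle\times E_z$. We first note:

> (∗) If $d\in Q$ and $z$ stabilises the $Q$-class of $d$, then $d$ is not admissible in $QE_z$.

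Indeed, this class has size prime to $\ell$, so after conjugating we may assume $d\in C:=C_Q(z)$. Since $C_C(E_z)=1$, induction shows that $d$ is not admissible in the subgroup $CE_z$.

Now suppose $u\in Q\cap\operatorname{supp}V$, where $V$ is a Yetter–Drinfeld module over $QE$ with $\dim\mathfrak B(V)<\infty$. Put $u_e=eue^{-1}$ for $e\in E$. By (∗), no non-trivial element of $E$ stabilises the $Q$-class of $u$. So for every $z\neq1$ the elements
$$u,\ u_z,\ \dots,\ u_{z^{\ell-1}}\tag{4}$$
are pairwise non-conjugate in $QE_z$.

Their product $d=(uz)^\ell$ satisfies $zdz^{-1}=u^{-1}du$. By (∗), $d$ is not admissible in $QE_z$. Therefore neither hypothesis of Lemma 2 can hold for vectors with the degrees (4).

Since (a) fails, two consecutive terms of (4) commute. Conjugating by a power of $z$, we see that $u$ commutes with $u_z$. This holds for every $z$, so all the $u_e$ commute.

Choose a common eigenvector $x\in V_u$, say $u_e\cdot x=\chi_ex$. The vectors $x_f=f\cdot x\in V_{u_f}$, for $f\in E$, satisfy $u_e\cdot x_f=\chi_{f^{-1}e}\,x_f$. Since (b) fails for $x,x_z,\dots,x_{z^{\ell-1}}$, we get
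$$\chi_z\chi_{z^{-1}}=1\quad\text{for all }z\ne1.$$

Finally, $\prod_{e\in E}u_e$ lies in $C_Q(E)=1$. As $|E|$ is odd, its non-trivial elements pair off with their inverses, so $1=\prod_e\chi_e=\chi_1$. Thus $u\cdot x=x$, contradicting (N1). ∎

## 4. The groups ${}^2B_2(q)$ and ${}^2F_4(q)$

Let $q=2^{2h+1}\ge8$. Here $G=\mathbf G^F$, where $\mathbf G$ is a simply connected simple algebraic group over $\overline{\mathbb F}_2$, and $F^2$ is the Frobenius map of an $\mathbb F_q$-structure.

Let $s\in G$ have odd order. We use the following general facts about algebraic groups with a Steinberg endomorphism; see [MT, §§14, 21, 22, 24] and [DM, Chapter 3].

- The centraliser $\mathbf C=C_{\mathbf G}(s)$ is connected, reductive and $F$-stable.
- Each Sylow 2-subgroup of $\mathbf C^F$ has the form $\mathbf U^F$, where $\mathbf{TU}$ is an $F$-stable Borel subgroup of $\mathbf C$ with unipotent radical $\mathbf U$ and $F$-stable maximal torus $\mathbf T$.
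- There are a permutation $\alpha\mapsto\alpha'$ of the positive roots of $\mathbf C$ and powers $q_\alpha$ of $2$ such that $\alpha\circ F=q_\alpha\alpha'$ and $F\circ(\alpha')^\vee=q_\alpha\alpha^\vee$. For the Frobenius map of an $\mathbb F_q$-structure, the corresponding factors all equal $q$.

**Lemma 4.** *Let $\ell$ be a prime divisor of $q-1$, and let $E=\{t\in\mathbf T^F:t^\ell=1\}$. Then $C_{\mathbf U}(E)=1$.*

*Proof.* Elements of $\mathbf U$ factor uniquely into root elements taken in a fixed order. So it suffices to show that the subsystem $\Psi$ of roots trivial on $E$ is empty. Suppose it is not.

Since $F$ fixes $E$ pointwise, $\alpha\mapsto\alpha'$ preserves the set $\Psi^+$ of positive roots in $\Psi$. It is induced, up to positive scalars, by a linear map, so it permutes the simple roots of $\Psi^+$.

Put $\gamma=\sum_{\beta\in\Psi^+}\beta^\vee$. Then $F^2\circ\gamma=q\gamma$, and $\langle\alpha,\gamma\rangle=2$ for every simple root $\alpha$ of $\Psi^+$. Take $a\in\mathbb F_q^\times$ of order $\ell$. As $F^2$ fixes $\gamma(a)$, the element $z=\gamma(a)F(\gamma(a))$ lies in $E$. For a simple root $\alpha$ of $\Psi^+$, with $q_\alpha=2^k$, we obtain
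$$1=\alpha(z)=a^{2(1+2^k)}.$$
Hence $2^k\equiv-1\pmod\ell$. Raising this to the odd power $2h+1$ gives $1\equiv q^k\equiv-1\pmod\ell$, a contradiction. ∎

*Proof of the Theorem in characteristic 2.* Suppose $\dim\mathfrak B(V)<\infty$ and $g\in\operatorname{supp}V$. Write $g=su=us$, with $s$ of odd order and $u$ a 2-element. Choose a Sylow 2-subgroup $Q=\mathbf U^F$ of $C_G(s)$ containing $u$, and let $E$ be as in Lemma 4. Then $QE\le C_G(s)$, so
$$W=\bigoplus_{v\in Q}V_{sv}$$
is a non-zero $QE$-module.

By Lemma 1 with $N=H=G$, the element $sv$ acts on $V_{sv}$ as $-1$. Since $s$ is a power of $sv$ and has odd order, it acts trivially there. Thus $s$ acts trivially on $W$.

Placing $V_{sv}$ in degree $v$ therefore makes $W$ a Yetter–Drinfeld module over $Q\rtimes E$ without changing its braiding. So $u$ is admissible in $Q\rtimes E$, contradicting Proposition 3. ∎

## 5. The groups ${}^2G_2(q)$

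Let $q=3^{2h+1}\ge27$. Note that $(q-1)/2$ and $(q+1)/4$ are odd. We use three classical facts, from [W] and [K, Theorem C].

**(R1)** For every involution $t$, we have $C_G(t)=\langle t\rangle\times L$ with $L\cong\mathrm{PSL}_2(q)$.

**(R2)** Distinct Sylow 3-subgroups intersect trivially. If $U$ is one of them, then $|N_G(U)|=q^3(q-1)$, and every involution in $N_G(U)$ inverts $Z(U)$.

**(R3)** The normaliser of a Klein four-subgroup $K$ is $(K\times D)\rtimes C_3$, where $D$ is dihedral of order $(q+1)/2$.

A Borel subgroup of $L$ is $P\rtimes T$, where $P\cong(\mathbb F_q,+)$ and $T$ is the group of non-zero squares, acting by multiplication. Every element of $L$ lies in a cyclic subgroup of order $(q+1)/2$ or is conjugate into $T$ or $P$.

*Proof of the Theorem in characteristic 3.* Suppose $\dim\mathfrak B(V)<\infty$ and $g\in\operatorname{supp}V$. By Lemma 1, $g$ has even order. Let $t$ be the involution in $\langle g\rangle$. By (R1), $g=t^\varepsilon y$ with $y\in L$. Up to conjugacy there are three cases.

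*Case 1: $y$ lies in a cyclic subgroup of $L$ of order $(q+1)/2$.* This includes $y=1$. Then $g$ lies in an abelian group $A=K\times A_0$, where $K$ is a four-group and $|A_0|=(q+1)/4$ is prime to $6$. In (R3), $A_0$ is therefore the set of elements of odd order in $K\times D$. So $A$ is normalised by an element $z$ of order $3$.

By (R2), $C_G(z)$ normalises the unique Sylow 3-subgroup containing $z$. Hence $|C_A(z)|$ divides $\gcd(q+1,q^3(q-1))=2$. Also $|C_A(z)|\equiv|A|\equiv1\pmod3$, so $C_A(z)=1$. Since $g$ is admissible in $A\rtimes\langle z\rangle$, this contradicts Proposition 3.

*Case 2: $1\neq y\in T$.* Then $g^2\ne1$, and $g$ is conjugate to $g^{-1}$ under $L$. Moreover, $g$ has no non-trivial fixed point on $P$. So $H=P\rtimes\langle g\rangle$ satisfies $[H,H]=P$ and $P\cap Z(H)=1$, and $gP$ and $g^{-1}P$ are two distinct conjugacy classes of $H$. Both lie in $\operatorname{supp}V$.

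Take $1\ne v\in P$. The elements $g$ and $g^{-1}v$ do not commute, so their product $v$ is admissible in $H$ by Lemma 2(a). But $v$ has order $3$, contradicting Lemma 1 with $N=P$.

*Case 3: $1\ne y\in P$.* Since $g$ has even order, $g=ty$. Let $U$ be the Sylow 3-subgroup of $G$ containing $P$. By (R2), $t$ normalises $U$ and inverts an element $v\in Z(U)$ of order $3$. Thus $G$ contains
$$H=P\times\langle t,v\rangle\cong\mathbb F_q\times\mathbb S_3.$$

Choose $b\in\mathbb F_q\setminus\mathbb F_3$. The four squares
$$1,\quad b^2,\quad(1+b)^2,\quad(1-b)^2$$
are distinct and non-zero, and their sum is $3+3b^2=0$. So $y$ has four distinct $T$-conjugates $y_1,\dots,y_4\in P$ whose product is $1$.

Let $t'\neq t$ be another involution of $\langle t,v\rangle$, and put
$$(g_1,g_2,g_3,g_4)=(y_1t,\ y_2t',\ y_3t,\ y_4\,tt't).$$
Each $g_i$ is conjugate to $y_it$ under $\langle v\rangle$, and $y_it$ is conjugate to $g$ under $T$. So $g_i\in\operatorname{supp}V$. The $g_i$ are pairwise non-conjugate in $H$, because the $y_i$ are distinct. Consecutive ones do not commute, because distinct involutions of $\mathbb S_3$ do not commute. By Lemma 2(a), $g_1g_2g_3g_4=1$ is admissible in $H$, a contradiction.

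This completes the proof of the Theorem. ∎

## 6. A by-product

**Corollary.** *The conclusion of the Theorem holds for every finite simple Chevalley or Steinberg group over $\mathbb F_q$ with $q\ge4$ even.*

*Proof.* Here $G=\mathbf G^F/Z$, where $\mathbf G$ is simply connected, $F$ is itself the Frobenius map of an $\mathbb F_q$-structure, and $Z$ is central of odd order. Lemma 4 still holds: now $z=\gamma(a)$ already lies in $E$, and $\alpha(z)=a^2\ne1$.

Let $\pi\colon\mathbf G^F\to G$ be the projection, and lift $g\in\operatorname{supp}V$ to $su\in\mathbf G^F$. Since $\pi$ is injective on $sQ$, the proof in §4 applies to $W=\bigoplus_{v\in Q}V_{\pi(sv)}$. ∎

For Chevalley groups this is contained in [AC]. For ${}^3D_4(q)$ and $\mathrm P\Omega^-_{4n}(q)$ it is in [ACG]. The Steinberg groups are in general listed as open in [AC], and to my knowledge the remaining families in the Corollary are new.
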